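\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{d}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Growth of the matrix products of a linearized map with memory. Shift of the Hopf threshold and exact cascade exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{Keywords}
random matrices, Lyapunov exponent, delay, Hopf bifurcation, fractals

\begin{abstract}
Medina-Alvarez [arXiv:2309.02463] expanded the random matrix products of the linearized Delayed Regulation Model (DRM) as sums over binary words and deduced a formula for their norms. The terms differ in sign, and the formula does not tell whether the products grow or decay. Here the expected logarithm of the norm is bounded explicitly at every step, without assuming that the noise is weak. For every non-constant growth rate with values in $[1,3]$, mean $\bar r$ and variance $V$, the products decay exponentially if $\bar r\le 2+V/210$, hence beyond the deterministic Hopf point $\bar r=2$. They grow if $\bar r>2+V/4$. For log-normal noise of any strength $\sigma$ the corresponding ranges are $\ln(\bar r-1)\le\sigma^2/6$ and $\ln(\bar r-1)>\sigma^2/2$, and both constants are optimal. With a general delay, weak noise postpones the instability for delays $1$ and $2$ and advances it for all others. Finally, the exponent of the cascade built from these products by Cabrera et al.\ is computed exactly. At the Hopf point it is $-1.7123\ldots$ and not $-5/3$.
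\end{abstract}

\section{Introduction}

The Delayed Regulation Model \cite{MS} with a fluctuating growth rate is
\begin{equation}\label{drm}
x_{g+1}=r_gx_g(1-x_{g-1}).
\end{equation}
Throughout, the $r_g$ are independent, identically distributed, positive and non-constant, with mean $\bar r>1$ and $\E|\ln r_g|<\infty$. Without noise, the equilibrium $\alpha=1-1/\bar r$ loses its stability in a Hopf bifurcation at $\bar r=2$. Put $\beta=\bar r-1$ and $s_g=r_g/\bar r$, so that $\E s_g=1$. Linearization at $\alpha$ gives
\begin{equation}\label{lin}
X_{g+1}=A_gX_g+B_g,\qquad
A_g=\begin{pmatrix}s_g&-\beta s_g\\1&0\end{pmatrix},\quad
B_g=\begin{pmatrix}\alpha(s_g-1)\\0\end{pmatrix},
\end{equation}
whose evolution is governed by the products $J_m=A_m\cdots A_1$.

Cabrera \emph{et al.} \cite{CGR} studied these products for $r_g$ uniform on an interval contained in $(1,\infty)$. They observed a fractal in the coefficients of $\operatorname{tr}J_m^\dagger J_m$ and reported a $-5/3$ power law at the Hopf point. Medina-Alvarez \cite{MA} then expanded $J_m$ over binary words of length $m$, in a form of Euler's rule for continuants. He showed that $F_{m+2}$ words survive, $F_n$ being the Fibonacci numbers, and that they define a set of dimension $\ln\phi/\ln2$, where $\phi$ is the golden ratio. From the expansion he obtained a formula for $\|J_m\|$, intended for bounding $\|X_g\|$.

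That formula leaves the size of $J_m$ undetermined. At $\bar r=2$ the coefficient of each surviving word has mean absolute value one, so a term by term estimate gives only $\phi^m$. The true size depends on cancellations. It is measured by the Lyapunov exponent \cite{FK}
\[
\gamma=\lim_{m\to\infty}\frac1m\E\ln\|J_m\|=\lim_{m\to\infty}\frac1m\ln\|J_m\|\quad\text{almost surely}.
\]
A lower bound follows at once from $\|J_m\|^2\ge\det J_m$:
\begin{equation}\label{low}
\gamma\ge\tfrac12\E\ln(\beta s).
\end{equation}

Upper bounds are harder. For $\bar r\ge2$ one has $\E\|J_m\|\ge\|(\E A)^m\|\ge1$. Hence no estimate through first or second moments, such as that of \cite{KS} for Schr\"odinger operators, can show that $\gamma<0$ there. Perturbative methods \cite{PF,HM,LN} apply to sufficiently weak noise. It is recalled in \cite{CGR}, from earlier studies of the nonlinear map, that noise postpones the bifurcation. We know of no proof of such an effect, for \eqref{drm} or \eqref{lin}, over the range of noise that the model allows.

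The following sections supply one for \eqref{lin}. Sections 2 and 3 bound $\E\ln\|J_m\|$ for every $m$, and Section 4 deduces the sign of $\gamma$. These are the main results (Theorems \ref{T1}--\ref{T3}). Section 5 treats longer memories, Section 6 describes the solution of \eqref{lin}, and Section 7 returns to the fractal of \cite{CGR}.

\section{Product of matrices $A_i$ as isometries of a Hilbert space}

Put $t_i=s_i/\beta$. Conjugation by $\operatorname{diag}(\beta,1)$ takes $A_i$ to $\beta T(t_i)$, where
\[
T(t)=\begin{pmatrix}t&-t\\1&0\end{pmatrix}.
\]
This matrix acts on the upper half-plane $\mathbb H$ by $\Phi_t(z)=t(1-1/z)$, an isometry of the hyperbolic distance $\dist$. Write $G_m=\Phi_{t_m}\circ\dots\circ\Phi_{t_1}$ and
\[
\Delta(z,z')=2\ln\cosh\frac{\dist(z,z')}2=\ln\Bigl(1+\frac{|z-z'|^2}{4\operatorname{Im}z\operatorname{Im}z'}\Bigr).
\]
Every real $2\times2$ matrix $T$ of positive determinant satisfies $\dist(\mathrm i,T\mathrm i)=2\ln\|T\|-\ln\det T$. Also $\dist\le\Delta+2\ln2$. Therefore, for any $o\in\mathbb H$,
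\begin{equation}\label{norm}
\ln\|J_m\|\le\frac12\sum_{i=1}^m\ln(\beta s_i)+\frac12\Delta(o,G_mo)+C_o,
\end{equation}
with $C_o=\ln2+\dist(\mathrm i,o)+|\ln\beta|$.

It is classical that $\Delta$ is a squared Hilbert distance \cite{FH}. Indeed, if $a,a'$ are the images of $z,z'$ in the unit disc, then
\[
\Delta(z,z')=\ln\frac{|1-a\overline{a'}|^2}{(1-|a|^2)(1-|a'|^2)}=\sum_{n\ge1}\frac{|a^n-a'^n|^2}{n}.
\]
Identify $z$ with $(a^n/\sqrt n)_{n\ge1}\in\ell^2$, and let $\mathcal H$ be the closed real span of these points. Then $\|z-z'\|^2=\Delta(z,z')$. Distances determine the inner products of differences, so each isometry of $\mathbb H$ extends uniquely to an affine isometry of $\mathcal H$. The extension respects composition, and the image of each vector depends continuously on the isometry. Means and variances of points will be taken in $\mathcal H$, whose origin we may move as convenient.

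Estimating the speed of a random walk through such an embedding is an established idea, chiefly for symmetric walks \cite{NP}. Our walk is not symmetric. We follow it by means of the quantity
\[
L(Y)=\E\|Y\|^2+\|\E Y\|^2=2\E\|Y\|^2-\Var Y,
\]
defined for square integrable random vectors $Y$. Suppose that a random affine isometry $\Phi$, with linear part $U$, satisfies
\begin{equation}\label{K}
L(\Phi v)\le2\|v\|^2+K\qquad\text{for every fixed }v\in\mathcal H.
\end{equation}
Let $Y$ be independent of $\Phi$. Then $\Phi Y=\Phi(\E Y)+U(Y-\E Y)$, and the last term has mean zero given $\Phi$. Consequently
\begin{equation}\label{step}
L(\Phi Y)=L(\Phi(\E Y))+\Var Y\le 2\|\E Y\|^2+K+\Var Y=L(Y)+K.
\end{equation}
A one-step inequality \eqref{K} thus controls products of any length.

\section{Norm of $J_m$}

For $0<t<4$ the map $\Phi_t$ has the fixed point
\[
\zeta_t=\tfrac12\bigl(t+\mathrm i\sqrt{t(4-t)}\bigr)\in\mathbb H.
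\]
We establish \eqref{K} in two situations.

\subsection{Factors with a fixed point}

Let $\Phi$ be any random isometry of $\mathbb H$ with a random fixed point $\zeta$ such that $\E\Delta(o,\zeta)<\infty$. Place the origin of $\mathcal H$ at $\E\zeta$. Squaring $\|\Phi v-\zeta\|=\|v-\zeta\|$ gives $\|\Phi v\|^2-\|v\|^2=2\langle\Phi v-v,\zeta\rangle$. Since $\E\zeta=0$,
\[
\E\|\Phi v\|^2-\|v\|^2=2\E\langle\Phi v-\E\Phi v,\zeta\rangle\le\tfrac12\Var(\Phi v)+2\Var\zeta .
\]
This is \eqref{K} with $K=4\Var\zeta$. By \eqref{step}, $L(G_mo)\le2\|o\|^2+4m\Var\zeta$. Moreover,
\[
\E\|Y-o\|^2=L(Y)-\|\E Y+o\|^2+2\|o\|^2\le L(Y)+2\|o\|^2,
\]
so $\E\Delta(o,G_mo)\le4\|o\|^2+4m\Var\zeta$. Now $\E\Delta(o,\zeta)=\|o\|^2+\Var\zeta$, and $\E\Delta(\zeta,\zeta')=2\Var\zeta$ for an independent copy $\zeta'$. Hence, for $m\ge1$,
\begin{equation}\label{ell}
\E\Delta(o,G_mo)\le4\E\Delta(o,\zeta)+2(m-1)\E\Delta(\zeta,\zeta')\le4m\,\E\Delta(o,\zeta).
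\end{equation}
Nothing particular to the DRM has been used. Inequality \eqref{ell} holds for any independent, identically distributed elliptic matrices.

\subsection{Log-normal factors}

Let $\ln s$ be normal with variance $\sigma^2$, and therefore with mean $-\sigma^2/2$. Then $t=t_0e^u$, where $u\sim N(0,\sigma^2)$ and
\[
t_0=e^{-\sigma^2/2}/\beta .
\]
Assume $t_0<4$ and place the origin at $o=\zeta_{t_0}$. We have $\Phi_t=D_u\circ\Phi_{t_0}$ with $D_u(z)=e^uz$. The map $\Phi_{t_0}$ is now linear and leaves $L$ unchanged. Write $D_uv=U_uv+c_u$, where the $U_u$ form an orthogonal group. With $b=4/(4-t_0)\ge1$,
\[
k(u):=\|c_u\|^2=\ln\Bigl(1+b\sinh^2\frac u2\Bigr)\le2b\ln\cosh\frac u2\le\frac{u^2}{4-t_0}.
\]

In law, $D_u$ is the composition of $n$ independent copies of $D_{u'}$, with $u'\sim N(0,\sigma^2/n)$. Put $W=\E U_{u'}$ and $\xi=\E c_{u'}=\E c_{-u'}$. The operator $W$ is the square of the self-adjoint contraction $\E U_{u'/\sqrt2}$. Thus $0\le W\le1$, and $1-W^2\ge(1-W)^2$. Using $\|D_{u'}v\|=\|v-c_{-u'}\|$ and $\E D_{u'}v=Wv+\xi$, we find
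\begin{align*}
L(D_{u'}v)-2\|v\|^2&=\E k(u')+\|\xi\|^2-2\langle(1-W)v,\xi\rangle-\langle(1-W^2)v,v\rangle\\
&\le\E k(u')+2\|\xi\|^2 .
\end{align*}
The parallelogram law gives $\|c_u+c_{-u}\|^2=4k(u)-k(2u)$. This is at most a constant times $u^4$, because $k$ is smooth, even, zero at $0$ and of linear growth. As $\xi=\frac12\E(c_{u'}+c_{-u'})$, it follows that $\|\xi\|^2=O(n^{-2})$. Applying \eqref{step} $mn$ times and letting $n\to\infty$, we obtain
\begin{equation}\label{gauss}
\E\Delta(o,G_mo)\le L(G_mo)\le\frac{m\sigma^2}{4-t_0}.
\end{equation}

Inserting \eqref{ell} and \eqref{gauss} in \eqref{norm} proves the following.

\begin{theorem}\label{T1}
(i) Suppose that $t<4$ almost surely and $\E\Delta(o,\zeta_t)<\infty$. Then for all $m\ge1$
\[
\E\ln\|J_m\|\le m\Bigl(\tfrac12\E\ln(\beta s)+2\E\Delta(o,\zeta_t)\Bigr)+C_o .
\]
Also $\gamma\le\frac12\E\ln(\beta s)+\E\Delta(\zeta_t,\zeta_{t'})$, where $t'$ is an independent copy of $t$.

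(ii) Suppose that the noise is log-normal and $t_0<4$. Then for all $m\ge1$, with $o=\zeta_{t_0}$,
\[
\E\ln\|J_m\|\le m\Bigl(\frac{\ln\beta}2-\frac{\sigma^2}4+\frac{\sigma^2}{2(4-t_0)}\Bigr)+C_o .
\]
\end{theorem}

\section{Sign of the exponent $\gamma$}

\subsection{A criterion for small $\beta$}

Well below the Hopf point a standard second moment argument suffices. Consider $y_{n+1}=a_ny_n-b_ny_{n-1}$, with independent, identically distributed pairs $(a_n,b_n)$ and $\E b>0$. Put $\chi=\E(ab)/(1+\E b)$ and suppose that
\begin{equation}\label{ms}
\chi^2\le\E b^2,\qquad \E a^2+\E b^2-2\chi\E a<1 .
\end{equation}
For $\varepsilon>0$ the form $\mathcal Q(x,y)=x^2-2\chi xy+(\E b^2+\varepsilon)y^2$ is positive definite, and
\[
\mathcal Q(x,y)-\E\mathcal Q(ax-by,x)=(1-\E a^2-\E b^2+2\chi\E a-\varepsilon)x^2+\varepsilon y^2 .
\]
The right side is positive definite for small $\varepsilon$. All solutions then decay exponentially in mean square, and almost surely by the Borel--Cantelli lemma.

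\subsection{Growth rates in $[1,3]$}

Let $1\le r\le3$ and $V=\Var r$. This covers every law allowed in \cite{CGR,MA} with $\bar r\le2$. From $\E(r-1)(3-r)\ge0$ we get $V\le\beta(2-\beta)\le1$, and so
\[
\E s^2\le\frac{1+4\beta}{(1+\beta)^2}\le(1+\beta)^2 .
\]

Suppose first that $\beta(1+\beta)<3/2$, and take $a=s$, $b=\beta s$ in \eqref{ms}. The first condition reads $\E s^2\le(1+\beta)^2$. The second reads $(1-\beta+\beta^2+\beta^3)\E s^2<1+\beta$, and it holds because
\[
(1+\beta)^3-(1+4\beta)(1-\beta+\beta^2+\beta^3)=2\beta^2(3-2\beta-2\beta^2)>0 .
\]
Hence $\gamma<0$.

Suppose next that $\beta(1+\beta)\ge3/2$ and $\beta\le1.005$. Then $t=r/(\beta(1+\beta))$ lies in $[0.49,2]$ and $\E t=1/\beta$. Theorem \ref{T1}(i) with $o=\zeta_1$ gives
\begin{equation}\label{fbound}
2\gamma\le2\ln\beta+\frac1\beta-1-\E f(t),\qquad f(t)=t-1-\ln t-4\Delta(\zeta_1,\zeta_t).
\end{equation}
By the definition of $\Delta$,
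\[
\Delta(\zeta_1,\zeta_t)=\ln\Bigl(\frac12+\frac{2+t}{2\sqrt{3t(4-t)}}\Bigr)=2\ln\cosh\frac\tau2,\qquad\tau=\frac12\ln\frac{3t}{4-t}.
\]
Put $R(t)=4-t+\sqrt{3t(4-t)}$. Since $\tau'=2/(t(4-t))$ and $\tanh(\tau/2)=4(t-1)(4-t)/R^2$,
\[
f'(t)=\frac{t-1}{t}\,q(t),\qquad q(t)=1-\frac{32}{R(t)^2}.
\]
The function $R$ is positive and concave, so $q$ is concave. We have $q(0.45)>0.028$ and $q(1.5)>0.066$, so $q(t)\ge t/25$ between these two points. As $f(1)=0$,
\begin{equation}\label{fquad}
f(t)\ge(t-1)^2/50\qquad(0.45\le t\le1.5).
\end{equation}
On $[1.5,2]$ the concave function $q$ can only pass from positive to negative values, so $f$ has its minimum at an endpoint. Since
\[
f(2)=1-\ln2-4\ln\bigl(\tfrac12+\tfrac1{\sqrt3}\bigr)>0.008,
\]
$f$ is positive on $[0.45,2]\setminus\{1\}$.

If $\beta\le1$, then $2\ln\beta+1/\beta-1\le0$, because this function increases on $[1/2,1]$ and vanishes at $1$. The noise is not constant, so $\E f(t)>0$, and \eqref{fbound} gives $\gamma<0$.

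If $1\le\beta\le1.005$, then $t\le1.5$, and \eqref{fquad} gives $\E f(t)\ge V/(50\beta^2\bar r^2)\ge V/204$. Using $2\ln\beta\le\beta-1/\beta$ in \eqref{fbound}, we obtain
\[
2\gamma\le\bar r-2-V/204 .
\]
Because $V\le1$, these cases cover all $\bar r\le2+V/210$.

In the other direction, for $r\ge1$ we have
\[
\ln\frac r{\bar r}-\frac{r-\bar r}{\bar r}=-\int_{\bar r}^r\frac{y-\bar r}{\bar ry}\,dy\ge-\frac{(r-\bar r)^2}{2\bar r}.
\]
Also $\ln\beta\ge2(\beta-1)/(\beta+1)$ for $\beta\ge1$. Thus \eqref{low} gives $\gamma\ge(\bar r-2-V/4)/\bar r$ when $\bar r\ge2$. We have proved:

\begin{theorem}\label{T2}
For every non-constant law of $r$ on $[1,3]$,
\[
\gamma<0\quad\text{if}\quad\bar r\le2+\frac V{210},\qquad\qquad\gamma>0\quad\text{if}\quad\bar r>2+\frac V4 .
\]
\end{theorem}

\subsection{Log-normal growth rates}

If $t_0<1$, Theorem \ref{T1}(ii) gives $\gamma<\frac12\ln\beta-\sigma^2/12$. Hence $\gamma<0$ when $\ln\beta\le\sigma^2/6$.

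If $1\le t_0\le3$, substituting $\ln\beta=-\sigma^2/2-\ln t_0$ in the same bound gives
\[
\gamma\le-\frac{\ln t_0}2-\frac{\sigma^2(3-t_0)}{2(4-t_0)}<0 .
\]

If $t_0>3$, then $\beta<1/3$ and $\varpi=e^{\sigma^2}$ lies between $1$ and $1/(9\beta^2)$. The matrices $J_m$ propagate the recurrence $x_{n+1}=s_n(x_n-\beta x_{n-1})$. Put $x_n=y_n\prod_{0\le j<n}(e^{\sigma^2/2}s_j)$. The logarithm of the product is $o(n)$ almost surely, and
\[
y_{n+1}=\varpi^{-1/2}y_n-\frac{\beta}{\varpi s_{n-1}}\,y_{n-1}.
\]
Here $\E b=\beta$, $\E b^2=\beta^2\varpi$ and $\chi<\beta$. So \eqref{ms} reduces to
\[
\frac{1-\beta}{(1+\beta)\varpi}+\beta^2\varpi<1 .
\]
The left side is convex in $\varpi$. It is less than $1$ at $\varpi=1$, and at most $9\beta^2(1-\beta)+1/9\le7/9$ at $\varpi=1/(9\beta^2)$. Again $\gamma<0$.

Conversely, \eqref{low} gives $\gamma\ge\frac12\ln\beta-\sigma^2/4$. This is nearly exact for strong noise. Indeed
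\[
T(t)T(t')=\begin{pmatrix}tt'-t&-tt'\\t'&-t'\end{pmatrix}.
\]
For $t=t_0e^u$, $t'=t_0e^{u'}$ and $t_0\le1$, its norm is at most $4\sqrt{tt'}\,e^{(|u|+|u'|)/2}$. Grouping the factors of $J_m$ in pairs gives
\[
\gamma\le\tfrac12\ln\beta-\sigma^2/4+\sigma/2+\ln2 .
\]
So if $\ln\beta=c\sigma^2$ with $0<c<1/2$, then $\gamma<0$ for large $\sigma$. Section 5.2 shows that if $c>1/6$, then $\gamma>0$ for small $\sigma$. Altogether:

\begin{theorem}\label{T3}
For log-normal noise with any $\sigma>0$,
\[
\gamma<0\quad\text{if}\quad\ln(\bar r-1)\le\frac{\sigma^2}6,\qquad\qquad\gamma>0\quad\text{if}\quad\ln(\bar r-1)>\frac{\sigma^2}2 .
\]
The constant $1/6$ cannot be increased and the constant $1/2$ cannot be decreased.
\end{theorem}

\section{Weak noise and longer memories}

Replace $x_{g-1}$ by $x_{g-h}$ in \eqref{drm}, with $h\ge1$ fixed. The linear part becomes $y_{g+1}=s_g(y_g-\beta y_{g-h})$. Define $J_m$ and $\gamma$ from its companion matrices
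\[
A=(1+\epsilon e_1e_1^{\mathsf T})\bar A,\qquad\epsilon=s-1,
\]
where $\bar A$ has characteristic polynomial $\lambda^{h+1}-\lambda^h+\beta$. Assume $|\epsilon|\le\delta$, with $\delta$ small, and put
\[
\nu=\E\epsilon^2,\qquad\Lambda(p)=\lim_{m\to\infty}\frac1m\ln\E\|J_m\|^p .
\]
We use the phase averaging of \cite{PF}. A formula of the same type as \eqref{weak} below is known for differential delay equations, where either sign can occur \cite{LN}. Our purpose is to find the sign for each $h$.

\subsection{Expansion of the exponents}

Levin and May \cite{LM} showed that for $\beta>0$ all eigenvalues of $\bar A$ lie in the open unit disc exactly when
\[
\beta<\beta_h=2\sin(\theta/2),\qquad\theta=\pi/(2h+1).
\]
At $\beta_h$, eigenvalues of modulus one satisfy $|\lambda-1|=\beta_h$. They are therefore $e^{\pm\mathrm i\theta}$, and they are simple. So for $\beta$ in a small neighbourhood $I$ of $\beta_h$, a simple pair $\lambda,\bar\lambda$ strictly dominates the other eigenvalues. All estimates below are uniform on $I$.

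Let $e$ be the right eigenvector for $\lambda$ with first entry $1$. Let $\ell$ be the left eigenvector with $\ell e=1$, and let $\omega$ be its first entry. First order perturbation gives $\partial\lambda/\partial s=\lambda\omega$ at $s=1$. Differentiating $\lambda^{h+1}=s(\lambda^h-\beta)$, we get
\[
\omega=\frac{\lambda}{(h+1)\lambda-h}.
\]

Write $X=Ze+\bar Z\bar e+X^s$, where $Z=\ell X$ and $X^s$ belongs to the remaining eigenvalues. In a suitable norm, $\|\bar AX^s\|\le\rho|\lambda|\,\|X^s\|$ with $\rho<1$. The noise changes each component by $O(\delta\|X\|)$. Hence the cone $\|X^s\|\le C\delta|Z|$ is invariant for $C$ large and $\delta$ small. It contains a basis, and on it $\|X\|$ is comparable to $|Z|$. So $\gamma$ and $\Lambda(p)$ can be read from $|Z|$.

Put $\eta=\overline{\lambda Z}/(\lambda Z)$. Inside the cone, one step is
\[
Z'=\lambda Z(1+\epsilon\Gamma),\qquad\Gamma=\omega(1+\eta)+O(\delta),\qquad\eta'=\frac{\bar\lambda}{\lambda}\eta+O(|\epsilon|),
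\]
where $\Gamma$ depends only on $X$. Since $\E\epsilon=0$, Taylor's formula gives, for $0<p\le2$,
\begin{align*}
\E\ln|1+\epsilon\Gamma|&=\nu Q_0(\eta)+O(\delta\nu),&Q_0&=-\tfrac12\Re\bigl[\omega^2(1+\eta)^2\bigr],\\
\E|1+\epsilon\Gamma|^p&=1+\nu Q_p(\eta)+O(\delta\nu),&Q_p&=pQ_0+\tfrac{p^2}2\bigl(\Re[\omega(1+\eta)]\bigr)^2 .
\end{align*}
Each $Q_p$ is a trigonometric polynomial of degree at most two; call its mean on the circle $\langle Q_p\rangle$. As $\bar\lambda/\lambda\ne\pm1$, there is a trigonometric polynomial $H_p$ with
\[
H_p(\bar\lambda\eta/\lambda)-H_p(\eta)=\langle Q_p\rangle-Q_p(\eta).
\]
The process $\ln|Z|+\nu H_0(\eta)$ then has bounded increments with conditional mean $\ln|\lambda|+\nu\langle Q_0\rangle+O(\delta\nu)$. Likewise, $|Z|^p(1+\nu H_p(\eta))$ is multiplied in conditional mean by $|\lambda|^p(1+\nu\langle Q_p\rangle+O(\delta\nu))$. The martingale law of large numbers in the first case, and iteration in the second, give
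\begin{align}
\gamma&=\ln|\lambda|-\frac\nu2\Re(\omega^2)+O(\delta\nu),\label{weak}\\
\Lambda(p)&=p\gamma+\frac{\nu p^2}2\Bigl((\Re\omega)^2+\frac{|\omega|^2}2\Bigr)+O(\delta\nu).\label{moments}
\end{align}

\subsection{Direction of the shift}

At $\beta_h$ we have $\lambda^h=\mathrm ie^{-\mathrm i\theta/2}$ and $1/\omega=h+1-h\cos\theta+\mathrm ih\sin\theta$. Therefore
\[
\frac{\partial\ln|\lambda|}{\partial\beta}=\Re\frac{-1}{(h+1)\lambda^{h+1}-h\lambda^h}=\frac{(2h+1)\beta_h|\omega|^2}2>0 .
\]
By \eqref{weak}, the sign of $\gamma$ changes at $\beta_h+\mu_h\nu+O(\delta\nu)$, where
\[
\mu_h=\frac{\Re(\omega^2)}{(2h+1)\beta_h|\omega|^2}\bigg|_{\beta=\beta_h}.
\]
This number is positive exactly when $h+1-h\cos\theta>h\sin\theta$. Dividing by $h$, moving $\cos\theta$ to the right and squaring, the condition becomes
\[
\frac{h^2\sin2\theta}{2h+1}=2\pi\Bigl(\frac h{2h+1}\Bigr)^2\frac{\sin2\theta}{2\theta}<1 .
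\]
The middle expression increases with $h$. It equals $0.76\ldots$ at $h=2$, and $\frac97\sin\frac{2\pi}7=1.005\ldots$ at $h=3$. We conclude:

\begin{theorem}\label{T4}
For each $h\ge1$ there are $C,\delta_0>0$ and a neighbourhood $I$ of $\beta_h$ with the following property. If $|s-1|\le\delta\le\delta_0$ and $\beta\in I$, then $\gamma$ has the sign of $\beta-\beta_h-\mu_h\nu$ whenever this number exceeds $C\delta\nu$ in modulus. Moreover $\mu_1>0$, $\mu_2>0$, and $\mu_h<0$ for all $h\ge3$.
\end{theorem}

For $h=1$ and $\beta=1$ we have $\omega=\frac12-\frac{\mathrm i}{2\sqrt3}$, so $\Re(\omega^2)=1/6$ and $\mu_1=1/6$. The threshold enclosed by Theorem \ref{T2} is thus $2+V/24+O(\delta V)$.

For $h=1$ the derivation of \eqref{weak} also covers log-normal noise. There is no component $X^s$ and $|Z|$ is a norm, so $\bigl|\ln|1+\epsilon\Gamma|\bigr|\le C+|\ln s|$. The increments therefore have bounded second moments, and the event $|\ln s|>\sqrt\sigma$ contributes $o(\sigma^2)$ to each conditional mean. Off this event Taylor's formula applies as before. For $\ln\beta=c\sigma^2$ we obtain $\gamma=(c/2-1/12)\sigma^2+o(\sigma^2)$. This completes the proof of Theorem \ref{T3}.

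\section{The vector $X_g$ at the Hopf point}

Return to $h=1$. When $\gamma<0$, the series $X^*=\sum_{n\ge0}A_1\cdots A_nB_{n+1}$ converges almost surely, and its law is the unique stationary law of \eqref{lin} \cite{GL}. Two solutions driven by the same noise differ by $J_m$ applied to a vector, so they approach each other exponentially. By Theorem \ref{T2}, this is the case at $\bar r=2$ for every non-constant law on $[1,3]$.

For the tail of $X^*$ we use the extension of Kesten's theorem by Guivarc'h and Le Page \cite[Theorem C]{GL}. For a compactly supported law of invertible affine maps in dimension at least two, it assumes the following:
\begin{itemize}
\item the affine maps have no common fixed point;
\item the semigroup generated by the matrices, or equivalently its Zariski closure, is strongly irreducible and contains a matrix with a simple dominant eigenvalue;
\item $\gamma<0$, and $\Lambda(\kappa)=0$ for some $\kappa>0$.
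\end{itemize}
It concludes that $y^\kappa\,\mathbb P(\|X^*\|>y)$ has a positive finite limit as $y\to\infty$.

Let $\beta=1$. A common fixed point has the form $(x,x)$ with $x+\alpha=s\alpha$ for two values of $s$, which is impossible. The Zariski closure is a group containing $A(s)A(s')^{-1}=\operatorname{diag}(s/s',1)$, which has a simple dominant eigenvalue when $s\neq s'$. A finite invariant set of lines must then consist of coordinate axes. But $A(s)$ sends the second axis to the first, and the first off both axes, so there is no such set.

Since $\E\ln\|J_m\|<0$ for some $m$, submultiplicativity gives $\Lambda(p)<0$ for small $p>0$. We saw in Section 1 that $\Lambda(1)\ge0$. The convex function $\Lambda$ therefore has a unique positive zero $\kappa$, and $\kappa\le1$. Finally, \eqref{weak} and \eqref{moments} give $\Lambda(p)=\nu p(5p-2)/24+O(\delta\nu)$. Hence:

\begin{theorem}\label{T5}
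Let $\bar r=2$ and let the law of $r$ on $[1,3]$ be non-constant. Then \eqref{lin} has a unique stationary law, and $\mathbb P(\|X^*\|>y)\sim Cy^{-\kappa}$ with $C>0$ and $0<\kappa\le1$. If $|s-1|\le\delta$, then $\kappa=2/5+O(\delta)$.
\end{theorem}

\section{Fractal distribution of the coefficients of the trace}

The fractal measured in \cite{MA} is formed by the words of $J_m$. The one observed in \cite{CGR} is formed by the coefficients of
\[
\Theta_m=\bar r^{\,2m}\operatorname{tr}J_m^\dagger J_m,
\]
a polynomial of degree two in each of $r_1,\dots,r_m$, with $\bar r$ regarded as a parameter. Let $l_m$ be the number of its nonzero coefficients and $S_m$ the sum of their absolute values. The deterministic cascade law proposed in \cite{CGR} is $S_m^{-1}\sim l_m^{-5/3}$ at the Hopf point. Both quantities can be computed from the expansion of \cite{MA}.

\subsection{Surviving monomials}

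Write $A_i=s_iM+N$, with
\[
M=\begin{pmatrix}1&-\beta\\0&0\end{pmatrix},\qquad N=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
Then $M^2=M$, $N^2=0$ and $MNM=-\beta M$. In the expansion of $J_m$, let $w\subset\{1,\dots,m\}$ be the set of positions at which $N$ is chosen. Only sets without adjacent elements survive, and as in \cite{MA},
\[
(J_m)_{11}=\sum_{w\not\ni m}(-\beta)^{|w|}\prod_{i\notin w}s_i,\qquad
(J_m)_{21}=\sum_{w\ni m}(-\beta)^{|w|-1}\prod_{i\notin w}s_i .
\]
The second column is $-\beta$ times the same sums restricted to $1\notin w$.

The trace is the sum of the squares of the four entries. A pair $w,w'$ contributes the monomial $\prod s_i^{2-n_i}$, where $n=\mathbf 1_w+\mathbf 1_{w'}$, with sign $(-1)^{\sum n_i}$. The sign depends only on the monomial, so nothing cancels. The vectors $n\in\{0,1,2\}^m$ that occur are exactly those with
\[
n_i+n_{i+1}\le2\quad(1\le i<m),\qquad n_m\ne1 .
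\]
These conditions are necessary because each set has no adjacent elements and the two sets agree at $m$. For the converse, put the positions with $n_i=2$ in both sets, and distribute those with $n_i=1$ according to the parity of $i$.

Such sequences are counted by the primitive matrix
\[
\begin{pmatrix}1&1&1\\1&1&0\\1&0&0\end{pmatrix}.
\]
Its characteristic polynomial is $x^3-2x^2-x+1$, with largest root $\varrho=1+2\cos(2\pi/7)=2.2469\ldots$ Hence $l_m\sim C\varrho^m$. The first values are $2,4,9$, in agreement with the polynomials written out in \cite{CGR}.

\subsection{Dimension and cascade exponent}

Since nothing cancels, $S_m$ is obtained from $\Theta_m$ by putting $r_i=1$ and replacing $-\beta$ by $\beta$. This gives
\[
S_m=\bar r^{\,2m}\operatorname{tr}\bigl[(P^m)^\dagger P^m\bigr],\qquad P=\begin{pmatrix}1-\alpha&\alpha\\1&0\end{pmatrix}.
\]
The matrix $P$ is stochastic and primitive, so $P^m$ converges to a nonzero limit. Thus $S_m\sim C'\bar r^{\,2m}$. In \cite{CGR} each of the $3^m$ possible coefficients is assigned a cell of length $3^{-m}$, and $l_m$ of these cells are occupied. We arrive at:

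\begin{theorem}\label{T6}
The occupied cells have box-counting exponent $\ln\varrho/\ln3=0.7369\ldots$ For every $\bar r>1$ there is a constant $C''>0$ such that
\[
S_m^{-1}\sim C''\,l_m^{-\vartheta},\qquad\vartheta=\frac{2\ln\bar r}{\ln(1+2\cos(2\pi/7))}.
\]
\end{theorem}

So a power law holds for every $\bar r$, and its exponent varies smoothly through the bifurcation. At $\bar r=2$ it is $\vartheta=1.7123\ldots$ The value $5/3$ occurs only at $\bar r=\varrho^{5/6}=1.963\ldots$ The near-critical parameters used in \cite{CGR} correspond to $\bar r=1.98$, where $\vartheta=1.687\ldots$ This accounts for the close agreement seen there.

\section{Conclusions}

The binomial expansion of \cite{MA} writes $J_m$ as a sum of about $\phi^m$ terms. By following the quantity $L$ in \eqref{step} instead, we have bounded the mean logarithm of its norm at every step. The bounds are accurate enough to show that the terms cancel to an exponentially small total at the Hopf point and on an explicit interval beyond it. This holds for every non-constant law on $[1,3]$ and for log-normal noise of every strength. The effect depends on the memory being short, since weak noise has the opposite effect from delay three onwards. The expansion itself, applied to the trace, gives the exact form of the cascade law of \cite{CGR}.

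Three questions remain open. We have not shown that $\gamma<0$ at $\bar r=2$ for all non-constant positive laws. We have not shown that $\gamma$ changes sign only once between the limits in Theorems \ref{T2} and \ref{T3}. Finally, all our results concern the linearized equation, and their consequences for the nonlinear map \eqref{drm} require a separate study.

\end{document}
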